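\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\sph}{\mathbb{S}}
\newcommand{\haus}{\mathcal{H}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\V}{\mathrm{Vol}}
\newcommand{\epi}{\mathrm{epi}}
\newcommand{\dom}{\mathrm{dom}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\supp}{\mathrm{supp}\,}
\newcommand{\Ob}{\overline{\Omega}}
\newcommand{\CO}{\mathrm{Conv}_{\Omega}(\R^n)}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title{The Minkowski problem for complete non-compact\\ convex hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
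By truncating epigraphs and choosing a suitable boundary term, we solve the Minkowski problem for complete non-compact convex hypersurfaces with strictly convex spherical image. A locally finite measure admits a solution if and only if it is infinite near every boundary point. This removes the growth conditions of earlier existence results. We also show that every locally finite measure on a bounded strictly convex domain is the Monge--Amp\`ere measure of a convex function. Both statements fail for a square.
\end{abstract}

\section{Introduction}

This paper deals with Minkowski's existence problem for unbounded convex sets. Let $n\ge 2$. For a closed convex set $K\subset\R^{n+1}$ with interior points, let $N(K)\subset\sph^n$ be its spherical image, that is, the set of outer unit normals of its supporting hyperplanes. The surface area measure of $K$ is
\[
S_K(E)\coloneqq\haus^n\big(\{X\in\partial K: K\text{ has an outer unit normal in $E$ at $X$}\}\big),\qquad E\subset\sph^n\text{ Borel}.
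\]
For compact $K$ these measures are characterized by Minkowski's theorem (see \cite[Section 8.2]{SchBook}): they are the finite measures with barycenter at the origin that are not concentrated on a great subsphere. For unbounded $K$ the corresponding question is the following.

\medskip
\emph{Given an open convex domain $D\subset\sph^n$ and a Borel measure $\mathcal S$ on $D$, when is there a closed convex set $K$ with $N(K)=D$ and $S_K=\mathcal S$?}
\medskip

If $d\mathcal S=G^{-1}d\haus^n$, this asks for a complete convex hypersurface whose Gauss curvature, as a function of the normal, is $G$. In a weaker form of the problem one requires only that $D\subset N(K)\subset\overline D$ and $S_K=\mathcal S$ on $D$. This prescribes the recession cone of $K$, but allows $\partial K$ to contain half-lines. In both forms $\mathcal S$ has to be locally finite in $D$.

Questions of this kind go back to Aleksandrov \cite{Ale} and were studied by Pogorelov \cite{Pog} and Bakelman \cite{Bak}. Chou and Wang \cite{CW} considered the problem for smooth $G$ and solved it under growth conditions on $G$ near $\partial D$; see Huang and Liu \cite{HL} for an $L_p$ version. More recent work concerns the weak form, for sets contained in a translate of their recession cone. In that class Schneider proved existence for finite measures \cite{Sch18,Sch21}, and then for measures that integrate $\dist(\cdot,\partial D)^{1/(n+1)}$ \cite{Sch24}. He also showed that a growth restriction is necessary there \cite{Sch21}, contrary to what Aleksandrov had expected. Semenov and Zhao \cite{SZ}, who recount this history, settled the case of curves asymptotic to a planar cone and obtained partial results in higher dimension. See also \cite{AYZ,Zhang}, and \cite{Le} for the related Dirichlet problem with singular measures. In these approaches the support function of $K$ is controlled through its boundary values, which requires control of the growth of $\mathcal S$. To our knowledge, no necessary and sufficient condition was known for either form of the problem.

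A boundary term analogous to the one we use appears in the work of Ulivelli \cite{Uli}. For a convex function $u$ with compact domain, he interpreted the perturbation $u_t=(u^*+t\zeta)^*$ as a Wulff shape of the epigraph of $u$. Exhausting the epigraph by compact sets, he obtained
\begin{equation}\label{eq:uli}
\frac{d}{dt}\Big|_{t=0}\int_{\R^n}e^{-u_t}\,dx=\int_{\dom(u)}\zeta(\nabla u)e^{-u}\,dx+\int_{\partial\dom(u)}\rho_\zeta(N_{\dom(u)})e^{-u}\,d\haus^{n-1},
\end{equation}
together with versions for other weights. Here $u^*$ is the Fenchel--Legendre transform, $\rho_\zeta$ is the recession function of $\zeta$, and $N_{\dom(u)}$ is the Gauss map of the domain. The last term comes from the half-lines in the boundary of the epigraph, whose normals lie on the boundary of the spherical image. Thus the area measure of an unbounded set has an interior part and a boundary part.

We treat the boundary part as a free parameter. We truncate the epigraph, prescribe a finite portion of $\mathcal S$ together with an auxiliary measure on $\partial D$, and select the latter by a fixed point argument. A suitable selection gives, at all scales at once, the estimates for which growth conditions were needed before. Our main result is the following. We call $D$ \emph{strictly convex} if it is a non-empty open convex domain, $\overline D$ lies in an open hemisphere, and $\partial D$ contains no arc of a great circle.

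\begin{theorem}\label{thm:main}
Let $D\subset\sph^n$ be strictly convex and let $\mathcal S$ be a locally finite Borel measure on $D$. Then there is a closed convex set $K\subset\R^{n+1}$ with $D\subset N(K)\subset\overline D$ and $S_K=\mathcal S$ on $D$. One can choose $K$ with $N(K)=D$ if and only if
\begin{equation}\label{eq:cond}
\mathcal S(U\cap D)=+\infty\quad\text{for every open set $U\subset\sph^n$ that meets $\partial D$.}
\end{equation}
\end{theorem}

No smoothness of $\partial D$ is assumed, and $\mathcal S$ may grow arbitrarily fast and arbitrarily unevenly. For smooth data we obtain classical solutions.

\begin{corollary}\label{cor:smooth}
Let $D\subset\sph^n$ be strictly convex and let $G\in C^\infty(D)$ be positive. There is a complete smooth convex hypersurface in $\R^{n+1}$ whose Gauss map is a diffeomorphism onto $D$, and whose Gauss curvature as a function of the normal is $G$, if and only if $\int_{U\cap D}G^{-1}\,d\haus^n=+\infty$ for every open set $U$ that meets $\partial D$.
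\end{corollary}

In analytic terms, Theorem \ref{thm:main} says the following. On a bounded strictly convex domain $\Omega\subset\R^n$, the equation $\det D^2w=\mu$ has a convex Aleksandrov solution for \emph{every} locally finite measure $\mu$. It has one with $\partial w(\Omega)=\R^n$ exactly when $\mu$ is infinite near every boundary point. Strict convexity cannot be omitted from either statement.

\begin{theorem}\label{thm:square}
There is a locally finite measure on $(0,1)^2$, infinite near every boundary point, which is not the Monge--Amp\`ere measure of any convex function on $(0,1)^2$.
\end{theorem}

The paper has three further sections. Section 2 translates the problem into the language of convex functions. In Section 3 we solve the truncated problem and prove Theorem \ref{thm:func}, the functional form of Theorem \ref{thm:main}. Section 4 contains the proofs of Corollary \ref{cor:smooth} and Theorem \ref{thm:square}.

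\section{Preliminaries}

We write $o$ for the origin, $B(z,r)$ for closed balls in $\R^n$, $B_r=B(o,r)$, $\V$ for Lebesgue measure, and $t_+=\max\{t,0\}$. Standard facts on convexity can be found in \cite{Roc,SchBook}.

\subsection{Convex sets}

Throughout, $\Omega\subset\R^n$ is a non-empty bounded open convex set with support function $h_\Omega$. For $y\in\Ob$ and $\delta>0$ we set
\[
d(y)\coloneqq\dist(y,\partial\Omega)=\min_{|\xi|=1}\big(h_\Omega(\xi)-\xi\cdot y\big),\qquad \Omega_\delta\coloneqq\{y\in\Omega:d(y)\ge\delta\}.
\]
The cap of depth $t$ in the direction $\xi\in\sph^{n-1}$ is
\[
C(\xi,t)\coloneqq\{y\in\Ob:\xi\cdot y\ge h_\Omega(\xi)-t\}.
\]
The set $\Omega$ is strictly convex if $\partial\Omega$ contains no segment. In this case, for every $\rho\in(0,1]$ we can fix $\kappa(\rho)\in(0,\rho]$ such that
\begin{equation}\label{eq:caps}
\mathrm{diam}\,C(\xi,2\kappa(\rho))\le\rho\qquad\text{for all }\xi\in\sph^{n-1}.
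\end{equation}
Otherwise, compactness would give two distinct points of $\Ob$ in one supporting hyperplane.

\subsection{Convex functions}

For a convex function $u:\R^n\to\R$, let $u^*(y)=\sup_x\{x\cdot y-u(x)\}$ and let
\[
\Gamma_u\coloneqq\{(x,y):y\in\partial u(x)\}=\{(x,y):x\in\partial u^*(y)\}
\]
be the graph of its subdifferential. This closed set is monotone:
\begin{equation}\label{eq:mono}
(x-x')\cdot(y-y')\ge0\qquad\text{for all }(x,y),(x',y')\in\Gamma_u.
\end{equation}
Moreover, $\mathrm{int}\,\dom(u^*)\subset\partial u(\R^n)\subset\dom(u^*)$. We denote by $\M_u$ the push-forward of Lebesgue measure under $\nabla u$. For Borel sets $E\subset\mathrm{int}\,\dom(u^*)$ we have $\M_u(E)=\V(\partial u^*(E))$, so on this interior $\M_u$ is the Monge--Amp\`ere measure of $u^*$. The function $I_A$ equals $0$ on $A$ and $+\infty$ elsewhere.

\subsection{The space $\CO$}

We work in the space
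\[
\CO\coloneqq\{u:\R^n\to\R\text{ convex}:\partial u(\R^n)\subset\Ob\}
\]
with the topology of locally uniform convergence. Its elements have a common Lipschitz constant, and those with $u(o)=0$ form a compact set.

\begin{lemma}\label{lem:conv}
If $u_j\to u$ in $\CO$, then $\nabla u_j\to\nabla u$ almost everywhere. Every cluster point of a sequence $(x_j,y_j)\in\Gamma_{u_j}$ belongs to $\Gamma_u$, and every point of $\Gamma_u$ is the limit of such a sequence.
\end{lemma}
\begin{proof}
The first two claims follow by passing to the limit in the subgradient inequality. Given $(x,y)\in\Gamma_u$, let $x_j$ minimize $x'\mapsto u_j(x')-y\cdot x'+|x'-x|^2/2$. Then $x_j\to x$ and $y+x-x_j\in\partial u_j(x_j)$.
\end{proof}

Let $g(y)\coloneqq(y,-1)/\sqrt{1+|y|^2}$. Up to a rotation, a strictly convex $D\subset\sph^n$ equals $g(\Omega)$ with $\Omega$ bounded and strictly convex. A closed convex set $K$ with $\emptyset\ne N(K)\subset\overline D$ is the intersection of its supporting half-spaces, so it is the epigraph of some $u\in\CO$. For every $u\in\CO$, the area formula gives
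\begin{equation}\label{eq:dict}
N(\epi(u))=g(\partial u(\R^n)),\qquad S_{\epi(u)}(g(E))=\int_E\sqrt{1+|y|^2}\,d\M_u(y).
\end{equation}
The factor $\sqrt{1+|y|^2}$ is bounded above and below on $\Ob$, so it affects neither local finiteness nor \eqref{eq:cond}.

The analytic formulation in the introduction follows by duality. If $w$ is convex on $\Omega$ and $+\infty$ outside, then $u=w^*\in\CO$ and $u^*=w$ on $\Omega$. Furthermore, $\partial w(\Omega)=\R^n$ is equivalent to $\partial u(\R^n)=\Omega$. Indeed, if $\partial u(x)$ contains a point of $\partial\Omega$ with outer normal $\xi$, then $\partial u(x+\xi)\subset\partial\Omega$ by \eqref{eq:mono}.

\section{Epigraphs with prescribed surface area measure}

In this section $\Omega$ is strictly convex and $\mu$ is a locally finite Borel measure on $\Omega$. Multiplying $u$ by a positive constant dilates $\Omega$, so we may assume $\mathrm{diam}\,\Omega\le1$. Condition \eqref{eq:cond} becomes
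\begin{equation}\label{eq:inf}
\mu(\Omega\cap B(z,r))=+\infty\qquad\text{for all }z\in\partial\Omega,\ r>0.
\end{equation}

\subsection{Wulff shapes and the truncated problem}

Let $R,\delta>0$ satisfy $\V(B_R)>\mu(\Omega_\delta)$. Let $\mathcal P$ be the set of Borel measures on $\partial\Omega$ of total mass $\V(B_R)-\mu(\Omega_\delta)$. It is convex, and it is compact and metrizable in the weak topology. We say that $u\in\CO$ solves the \emph{truncated problem with boundary term} $\nu\in\mathcal P$ if
\begin{equation}\label{eq:trunc}
\V(\{x\in B_R:\nabla u(x)\in E\})=\mu(E\cap\Omega_\delta)+\nu(E)\qquad\text{for all Borel sets }E.
\end{equation}

The next lemma is a case of Brenier's theorem \cite{Bre}. We derive it from the first variation of functional Wulff shapes. The special case of that formula needed here already appears in Gangbo's proof \cite{Gan}.

\begin{lemma}\label{lem:trunc}
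For every $\nu\in\mathcal P$ there is a solution $u_\nu\in\CO$ of \eqref{eq:trunc} with $u_\nu(o)=0$. Its restriction to $B_R$ is unique.
\end{lemma}
\begin{proof}
Let $\lambda$ be the measure on the right of \eqref{eq:trunc}. For lower semi-continuous convex functions $v$ with domain $B_R$ that are bounded there, put
\[
J(v)\coloneqq\int_{B_R}v\,dx+\int v^*\,d\lambda .
\]
The function $u=(v^*+I_{\Ob})^*\in\CO$ satisfies $u\le v$, and $(u+I_{B_R})^*\le v^*$ on $\Ob$. Hence $J(u+I_{B_R})\le J(v)$. Since $J$ is unchanged by adding constants and is continuous under uniform convergence on $B_R$, it has a minimizer $v=u+I_{B_R}$ with $u\in\CO$ and $u(o)=0$.

For $\zeta\in C_c(\R^n)$ consider the Wulff shape $v_t=(v^*+t\zeta)^*$. It has domain $B_R$, and $|v_t-v|\le|t|\max|\zeta|$ there. The unweighted analogue of \eqref{eq:uli} is
\begin{equation}\label{eq:var}
\frac{d}{dt}\Big|_{t=0}\int_{B_R}v_t\,dx=-\int_{B_R}\zeta(\nabla v)\,dx.
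\end{equation}
To check it, let $x$ be an interior point where $v$ is differentiable. The maximizers of $y\mapsto x\cdot y-v^*(y)-t\zeta(y)$ tend to $\nabla v(x)$ as $t\to0$. Thus $v_t(x)$ has derivative $-\zeta(\nabla v(x))$ at $t=0$, and dominated convergence applies.

Since $v_t^*\le v^*+t\zeta$, minimality gives $\int_{B_R}(v_t-v)\,dx+t\int\zeta\,d\lambda\ge0$ for all $t\in\R$. By \eqref{eq:var}, $\int_{B_R}\zeta(\nabla u)\,dx=\int\zeta\,d\lambda$, which is \eqref{eq:trunc}.

Finally, let $u_1,u_2$ be solutions and $v_i=u_i+I_{B_R}$. Then
\[
J(v_2)=\int_{B_R}\big(v_2+v_2^*(\nabla u_1)\big)\,dx\ge\int_{B_R}x\cdot\nabla u_1\,dx=J(v_1).
\]
By symmetry equality holds, so $\nabla u_1=\nabla u_2$ almost everywhere in $B_R$.
\end{proof}

To select the boundary term we use the following case of Ky Fan's inequality \cite{Fan}.

\begin{theorem}[Ky Fan]\label{thm:fan}
Let $\mathcal P$ be a non-empty compact convex subset of a Hausdorff topological vector space. Let $F:\mathcal P\times\mathcal P\to\R$ be continuous in the first variable, concave in the second, and zero on the diagonal. Then there is $\nu\in\mathcal P$ with $F(\nu,\nu')\le0$ for all $\nu'\in\mathcal P$.
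\end{theorem}

\begin{corollary}\label{cor:fix}
Let $\Phi:\CO\times\partial\Omega\to\R$ be continuous, and suppose that $\Phi(u,\cdot)$ depends only on the restriction of $u$ to $B_R$. Then there is $\nu\in\mathcal P$ such that every point of $\supp\nu$ maximizes $\Phi(u_\nu,\cdot)$ on $\partial\Omega$.
\end{corollary}
\begin{proof}
Let $\nu_j\to\nu$ in $\mathcal P$. By Lemma \ref{lem:conv}, every cluster point of $(u_{\nu_j})$ solves \eqref{eq:trunc}, so it agrees with $u_\nu$ on $B_R$. Hence $\Phi(u_{\nu_j},\cdot)\to\Phi(u_\nu,\cdot)$ uniformly. Apply Theorem \ref{thm:fan} to $F(\nu,\nu')=\int\Phi(u_\nu,z)\,d(\nu'-\nu)(z)$, and take for $\nu'$ a point mass at a maximizer.
\end{proof}

\begin{remark}
Placing mass only where a function of the resulting state is largest is the standard device in existence proofs for economic equilibria. For the Monge--Amp\`ere equation, a topological choice of approximating problems was used in \cite{CW96,JW} to construct entire solutions. There the choice is finite-dimensional and normalizes one sublevel set, while hypotheses on the density control the other scales.
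\end{remark}

\subsection{Gradients near the boundary}

We need two estimates. The first says that if a subgradient is close to $\partial\Omega$, then the gradient stays near it on a set of large volume.

\begin{lemma}\label{lem:cone}
For $\rho\in(0,1]$ there is $c(\rho)>0$ with the following property. If $u\in\CO$, $(x,y)\in\Gamma_u$, $|x|\le r<r'$ and $d(y)\le\kappa(\rho)$, then
\[
\V(\{x'\in B_{r'}:|\nabla u(x')-y|\le\rho\})\ge c(\rho)(r'-r)^n.
\]
\end{lemma}
\begin{proof}
Write $\kappa=\kappa(\rho)$ and choose $\xi$ with $y\in C(\xi,\kappa)$. Consider the points $x'=x+te$ with $0<t\le r'-r$, $|e|=1$ and $|e-\xi|\le\kappa$. They form a subset of $B_{r'}$ of volume $c(\rho)(r'-r)^n$. For $y'\in\partial u(x')$, \eqref{eq:mono} gives $e\cdot(y'-y)\ge0$, and therefore $\xi\cdot(y'-y)\ge-\kappa$. Thus $y,y'\in C(\xi,2\kappa)$, and $|y'-y|\le\rho$ by \eqref{eq:caps}.
\end{proof}

The second says that, under \eqref{eq:inf}, the image of a fixed ball under $\partial u$ cannot be close to a whole piece of $\partial\Omega$.

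\begin{lemma}\label{lem:gap}
Assume \eqref{eq:inf}. For $\rho\in(0,1]$ and $r>0$ there is $\sigma=\sigma(\rho,r)\in(0,\rho]$ with the following property. Let $u$ solve \eqref{eq:trunc} for some $R$, $\nu$ and some $\delta\le\sigma$. Then for every $z\in\partial\Omega$ there is $z'\in\partial\Omega$ with
\[
|z'-z|\le\rho\qquad\text{and}\qquad\dist(z',\partial u(B_r))>2\sigma.
\]
\end{lemma}
\begin{proof}
Put $\kappa=\kappa(\rho)$ and $L=3r/\kappa$. Applying \eqref{eq:inf} at the points of a finite $\kappa/2$-net of $\partial\Omega$, we find $\tau\in(0,\kappa]$ such that
\begin{equation}\label{eq:large}
\mu(\Omega_\tau\cap B(z,\kappa))>\V(B_L)\qquad\text{for all }z\in\partial\Omega.
\end{equation}
We take $\sigma=\tau/4$. Suppose that the conclusion fails for some $u$ and $z$. Let $\xi$ be an outer unit normal at $z$ and let $C=C(\xi,2\kappa)$. Since $C\subset B(z,\rho)$, for each $z'\in C\cap\partial\Omega$ there is $(x',y')\in\Gamma_u$ with $|x'|\le r$ and $|y'-z'|\le\tau/2$.

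Let $(x,y)\in\Gamma_u$ with $y\in\Omega_\tau\cap B(z,\kappa)$ and $x\neq o$. By \eqref{eq:mono}, $(x-x')\cdot(z'-y)\le|x-x'|\,\tau/2$. Hence
\begin{equation}\label{eq:patch}
x\cdot(z'-y)\le r|z'-y|+(|x|+r)\frac\tau2\qquad\text{for all }z'\in C\cap\partial\Omega.
\end{equation}
The ray from $y$ in the direction of $x$ leaves $C$ at a point $b=y+tx/|x|$. If $b\in\partial\Omega$, then $t\ge\tau$, and \eqref{eq:patch} gives $t|x|\le rt+(|x|+r)t/2$.

Otherwise $b$ lies in the base of the cap, and $t\ge\kappa\ge\tau$ because $y\in C(\xi,\kappa)$. As $n\ge2$, the point $b$ is a convex combination of two points of $C\cap\partial\Omega$. Then \eqref{eq:patch} gives $t|x|\le r+(|x|+r)t/2$.

In both cases $|x|\le 2r/\kappa+r\le L$. Since $\Omega_\tau\subset\Omega_\delta$, it follows from \eqref{eq:trunc} that $\mu(\Omega_\tau\cap B(z,\kappa))\le\V(B_L)$. This contradicts \eqref{eq:large}.
\end{proof}

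\subsection{Proof of the existence theorem}

By \eqref{eq:dict}, Theorem \ref{thm:main} is equivalent to the following statement.

\begin{theorem}\label{thm:func}
Let $\Omega\subset\R^n$ be bounded, open and strictly convex, and let $\mu$ be a locally finite Borel measure on $\Omega$. There is $u\in\CO$ with $\Omega\subset\partial u(\R^n)$ and $\M_u=\mu$ on $\Omega$. One can choose $u$ with $\partial u(\R^n)=\Omega$ if and only if \eqref{eq:inf} holds.
\end{theorem}
\begin{proof}
We first show that \eqref{eq:inf} is necessary. Suppose $\partial u(\R^n)=\Omega$ and $\M_u=\mu$. Given $z\in\partial\Omega$ and $\rho\in(0,1]$, choose $(x,y)\in\Gamma_u$ with $|y-z|\le\kappa(\rho)$. Lemma \ref{lem:cone} with $r'\to\infty$ yields $\mu(\Omega\cap B(z,2\rho))=+\infty$.

We prove the two existence statements together. A limit of truncated solutions can fail in two ways: its gradient may miss a part of $\Omega$, or it may reach $\partial\Omega$ at a finite point. At each scale $l$ we measure these defects near $z\in\partial\Omega$ by two functions $P_l$ and $Q_l$. We then place the boundary term where $\sum_l(P_l-Q_l)$ is largest, and show that this bounds both defects.

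\medskip
\textit{Step 1} (The scales). Set $\sigma_0=1$ and define recursively, for $l\ge1$,
\[
\rho_l\coloneqq2^{-l-4}\sigma_{l-1},\qquad
\sigma_l\coloneqq\begin{cases}\sigma(\rho_l,l+1)&\text{if \eqref{eq:inf} holds},\\ \rho_l&\text{otherwise},\end{cases}\qquad
\kappa_l\coloneqq\kappa(\sigma_l/4).
\]
The sequences $(\rho_l)$ and $(\sigma_l)$ decrease at least by a factor $2$ at each step. Therefore
\begin{equation}\label{eq:sums}
\sum_{m\ge l}\sigma_m\le2\sigma_l,\qquad\sum_{m\ge l}\rho_m\le2\rho_l\le\sigma_{l-1},\qquad\sum_{1\le m<l}\frac1{\sigma_m}\le\frac2{\sigma_{l-1}}.
\end{equation}
Choose radii with $R_1\ge2$ and $R_{l+1}\ge R_l+2$, so large that
\begin{equation}\label{eq:radii}
\V(B_{R_l})>\mu(\Omega_{\kappa_l}),\qquad c(\sigma_l/4)(R_{l+1}-R_l)^n>\mu(\Omega_{\kappa_{l+1}}).
\end{equation}
If \eqref{eq:inf} holds, put
\[
\chi_l(x,y)\coloneqq\big(1-(|x|-l)_+-d(y)/\kappa_l\big)_+ ,
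\]
and otherwise put $\chi_l\equiv0$. Let $\theta(t)=\min\{1,(2-2t)_+\}$. For $u\in\CO$ and $z\in\partial\Omega$ define
\begin{align*}
P_l(u,z)&\coloneqq\Big(\frac1{\sigma_l}\min_{(x,y)\in\Gamma_u}\big\{|y-z|+(|x|-R_l)_+\big\}-1\Big)_+,\\
Q_l(u,z)&\coloneqq\max_{(x,y)\in\Gamma_u}\chi_l(x,y)\,\theta\big(|y-z|/\sigma_l\big).
\end{align*}
The minimum in the first line is at most $1$, so in both lines only points with $|x|\le R_l+1$ matter. By Lemma \ref{lem:conv}, $P_l$ and $Q_l$ are continuous. As functions of $z$ they are Lipschitz, with constants $1/\sigma_l$ and $2/\sigma_l$ respectively.

\medskip
\textit{Step 2} (The boundary term). Fix $k\ge1$. We apply Corollary \ref{cor:fix} with
\[
R=R_{k+1},\qquad\delta=\kappa_{k+1},\qquad\Phi=\sum_{l=1}^k(P_l-Q_l).
\]
This gives $\nu$ and a solution $u=u_k$ of \eqref{eq:trunc} with $u(o)=0$, such that every point of $\supp\nu$ maximizes $\Phi(u,\cdot)$. In this step and the next we omit $u$ from the arguments of $P_l$, $Q_l$ and $\Phi$. We claim the following for $1\le l\le k$.
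\begin{itemize}
\item[(A)] If $(x_l,y_l)\in\Gamma_u$, $|x_l|\le R_l$ and $d(y_l)\le\kappa_l$, then there is $z\in\supp\nu$ with $|z-y_l|\le\sigma_l/2$ and $P_m(z)=0$ for $l\le m\le k$.
\item[(B)] For every $z\in\partial\Omega$ there is $z'\in\partial\Omega$ with $|z'-z|\le2\rho_l$ and $Q_m(z')=0$ for $l\le m\le k$.
\end{itemize}

To prove (A), suppose that for some $l\le m\le k$ we have $(x_m,y_m)\in\Gamma_u$ with $|x_m|\le R_m$ and $d(y_m)\le\kappa_m$. By \eqref{eq:trunc}, the set of $x\in B_R$ with $\nabla u(x)\in\Omega_{\kappa_{m+1}}$ has volume at most $\mu(\Omega_{\kappa_{m+1}})$. Lemma \ref{lem:cone} and \eqref{eq:radii} then show that
\[
E_m\coloneqq\{x\in B_{R_{m+1}}:|\nabla u(x)-y_m|\le\sigma_m/4,\ d(\nabla u(x))<\kappa_{m+1}\}
\]
has positive volume. If $m<k$, we pick $x_{m+1}\in E_m$, set $y_{m+1}=\nabla u(x_{m+1})$, and continue. If $m=k$, then by \eqref{eq:trunc} almost every point of $E_k$ has its gradient in $\supp\nu$, and we let $z$ be one such gradient. By \eqref{eq:sums}, $|z-y_m|\le\sigma_m/2$ for all $l\le m\le k$. In particular $P_m(z)=0$ for these $m$.

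Claim (B) is trivial if \eqref{eq:inf} fails. If it holds, note that $\delta\le\sigma_m$ for all $m\le k$. Starting from $z_{l-1}=z$, Lemma \ref{lem:gap} gives points $z_l,\dots,z_k\in\partial\Omega$ with
\[
|z_m-z_{m-1}|\le\rho_m,\qquad\dist(z_m,\partial u(B_{m+1}))>2\sigma_m.
\]
Let $z'=z_k$. By \eqref{eq:sums}, $|z'-z|\le2\rho_l$ and $|z'-z_m|\le\sigma_m$. Hence $\dist(z',\partial u(B_{m+1}))>\sigma_m$ for $l\le m\le k$. Since $\chi_m(x,y)=0$ for $|x|\ge m+1$ and $\theta(t)=0$ for $t\ge1$, we obtain $Q_m(z')=0$.

\medskip
\textit{Step 3} (Estimates independent of $k$). Let $1\le l\le k$ and $q_l\coloneqq\max_{\Gamma_u}\chi_l$. We show that
\begin{equation}\label{eq:q}
q_l\le2^{-l}.
\end{equation}
We may assume $q_l>0$. A point $(x_l,y_l)\in\Gamma_u$ where the maximum is attained satisfies $|x_l|<l+1\le R_l$ and $d(y_l)<\kappa_l$. Let $z\in\supp\nu$ be given by (A). Since $|z-y_l|\le\sigma_l/2$, we have $Q_l(z)=q_l$. Let $z'$ be associated with $z$ by (B), and put $\Psi=\sum_{1\le m<l}(P_m-Q_m)$. Since $z$ maximizes $\Phi$ and all $P_m$, $Q_m$ are non-negative,
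\[
\Psi(z')\le\Phi(z')\le\Phi(z)\le\Psi(z)-q_l.
\]
By \eqref{eq:sums}, $\Psi$ is Lipschitz with constant $6/\sigma_{l-1}$. Thus $q_l\le12\rho_l/\sigma_{l-1}\le2^{-l}$, which is \eqref{eq:q}.

Next, by \eqref{eq:trunc} and \eqref{eq:radii} there is $(x_1,y_1)\in\Gamma_u$ with $|x_1|\le R_1$ and $d(y_1)<\kappa_1$. Claim (A) gives a point of $\supp\nu$ where $P_1,\dots,P_k$ all vanish. Hence $\max\Phi\le0$. Together with \eqref{eq:q}, this yields
\[
\sum_{l=1}^kP_l(z)\le\sum_{l=1}^kQ_l(z)\le\sum_{l=1}^kq_l\le1\qquad\text{for every }z\in\partial\Omega.
\]
Consequently, for all $l\le k$:
\begin{equation}\label{eq:dense}
\text{for every $z\in\partial\Omega$ there is $(x,y)\in\Gamma_{u_k}$ with $|x|\le R_l+1$ and $|y-z|\le2\sigma_l$.}
\end{equation}
If \eqref{eq:inf} holds, then \eqref{eq:q} also gives
\begin{equation}\label{eq:away}
d(y)\ge\kappa_l/2\qquad\text{whenever $(x,y)\in\Gamma_{u_k}$ and $|x|\le l$.}
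\end{equation}

\medskip
\textit{Conclusion}. Along a subsequence, $u_k\to u$ in $\CO$. By Lemma \ref{lem:conv}, \eqref{eq:dense} holds for $u$ and every $l$. The closure of the convex set $\dom(u^*)$ therefore contains $\partial\Omega$. It follows that $\Omega\subset\mathrm{int}\,\dom(u^*)\subset\partial u(\R^n)$.

Let $\zeta$ be a continuous function supported in some $\Omega_\tau$, and fix $l$ with $4\sigma_l\le\tau$. Let $k\ge l$ and $(x,y)\in\Gamma_{u_k}$ with $y\in\Omega_\tau$ and $x\ne o$. The ray from $y$ in the direction of $x$ meets $\partial\Omega$ at a point $z$ with $|z-y|\ge\tau$. If $(x',y')$ is associated with $z$ by \eqref{eq:dense}, then \eqref{eq:mono} gives
\[
\frac\tau2|x|\le x\cdot(y'-y)\le x'\cdot(y'-y)\le R_l+1.
\]
So the functions $\zeta(\nabla u_k)$, $k\ge l$, vanish outside a fixed ball. For large $k$, \eqref{eq:trunc} now reads $\int_{\R^n}\zeta(\nabla u_k)\,dx=\int\zeta\,d\mu$. By dominated convergence the same identity holds for $u$. Hence $\M_u=\mu$ on $\Omega$.

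Finally, assume \eqref{eq:inf}, and let $(x,y)\in\Gamma_u$ and $l>|x|$. By Lemma \ref{lem:conv}, $(x,y)$ is a limit of points of $\Gamma_{u_k}$. Then \eqref{eq:away} gives $d(y)\ge\kappa_l/2>0$. Thus $\partial u(\R^n)=\Omega$.
\end{proof}

\section{Application to Gauss curvature, and a counterexample}

To pass to smooth solutions we use two results of Caffarelli \cite{Caf1,Caf2}, combined with Schauder theory.

\begin{theorem}[Caffarelli]\label{thm:caf}
Let $w$ be a convex Aleksandrov solution of $\det D^2w=f$ in a bounded open convex set $\Omega$, where $f\in C^\infty(\Omega)$ is positive. If the set where $w$ coincides with a supporting affine function is not a single point, then it has no extreme point in $\Omega$. If $w$ is strictly convex, then $w\in C^\infty(\Omega)$.
\end{theorem}

\begin{proof}[Proof of Corollary \ref{cor:smooth}]
A hypersurface as in the statement bounds a convex set $K$ with $N(K)=D$ and $dS_K=G^{-1}d\haus^n$. So the condition is necessary by Theorem \ref{thm:main}.

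Conversely, assume the condition and write $D=g(\Omega)$. The Jacobian of $g$ is $(1+|y|^2)^{-(n+1)/2}$. By \eqref{eq:dict} and Theorem \ref{thm:func}, there is $u\in\CO$ with $\partial u(\R^n)=\Omega$ such that $w=u^*$ is an Aleksandrov solution of
\[
\det D^2w=\frac{(1+|y|^2)^{-(n+2)/2}}{G(g(y))}\qquad\text{in }\Omega.
\]
The set where $w$ coincides with its supporting affine function of slope $x$ is $\partial u(x)$. This is a compact convex subset of $\Omega$, so by Theorem \ref{thm:caf} it is a point. Hence $w$ is strictly convex and smooth, and $\nabla w:\Omega\to\R^n$ is a diffeomorphism with inverse $\nabla u$. The graph of $u$ is then a complete smooth convex hypersurface. Its Gauss map is $g\circ\nabla u$, and its Gauss curvature is
\[
\frac{\det D^2u}{(1+|\nabla u|^2)^{(n+2)/2}}=G(g(\nabla u)).\qedhere
\]
\end{proof}

We turn to the square. We place very heavy atoms along its sides, in such a way that any solution would have to be finite at the four corners.

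\begin{proof}[Proof of Theorem \ref{thm:square}]
Let $\Omega=(0,1)^2$, $\omega(a)=a(1-a)$ and $\varepsilon_k=10^{-k}$. For $k\ge10$, let $Y_k$ consist of the points
\[
\big(2^{-j},2^{-k}\omega(2^{-j})\big)\quad(2\le j\le k),\qquad\big(i/k,\varepsilon_k\big)\quad(1\le i<k),\qquad\big(1/2,2^{4-k}\big),
\]
and their images under the symmetries of the square. We call these points of the first, second and third type. Put $X_k=\partial\Omega\cup\bigcup_{i\ge k}Y_i$ and
\[
\mu=\sum_{k\ge10}m_k\sum_{y\in Y_k}\delta_y .
\]
The masses $m_k$ and heights $h_k$ are chosen recursively, starting from $h_9=1$. Take $T_k\ge2h_{k-1}/\varepsilon_k$ so large that, for unit vectors $\xi$, the sector
\[
A_k(\xi)=\{te:T_k\le t\le2T_k,\ |e|=1,\ |e-\xi|\le\varepsilon_k/4\}
\]
has area greater than $\sum_{i<k}m_i\,\#Y_i$. Then set $h_k=h_{k-1}+3T_k$ and $m_k=4(h_k/\varepsilon_k)^2$. The measure $\mu$ is locally finite in $\Omega$ and infinite near every boundary point.

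Suppose that $\mu$ is the Monge--Amp\`ere measure of a convex function $w$. We may assume $w\ge0$. Extend $w$ to $\Ob$ by lower semi-continuity and by $+\infty$ outside, and put $u=w^*$. The compact convex sets $L_k=\{w\le h_k\}$ increase, and eventually contain any given compact subset of $\Omega$.

\medskip
\textit{Step 1} (Two properties of the sets $L_k$). We claim that for every $y\in L_{k-1}$ and every unit vector $\xi$,
\begin{equation}\label{eq:push}
\text{there is $y'\in L_k\cap X_k$ with $\xi\cdot y'\ge\xi\cdot y-\varepsilon_k$.}
\end{equation}
Indeed, $\M_u(\Ob\setminus X_k)$ is smaller than the area of $A_k(\xi)$. So there is $x=te\in A_k(\xi)$ with $y'=\nabla u(x)\in X_k$. The inequality $x\cdot y'-w(y')\ge x\cdot y-w(y)$ gives $w(y')\le h_k$ and $e\cdot(y'-y)\ge-\varepsilon_k/2$. This proves \eqref{eq:push}.

Next, $L_k$ contains no disc $B(y,\varepsilon_k)$ with $y\in Y_k$. Otherwise $\partial w(y)\subset B_{h_k/\varepsilon_k}$, and this disc has area less than $m_k$.

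Consider the convex function $\varphi_k(a)=\inf\{b:(a,b)\in L_k\}$. For fixed $a\in(0,1/2]$ and large $k$, the set $L_k$ contains $B((a,1/2),a/2)$. By convexity it then contains the disc with center $(a,b)$ and radius $a(b-\varphi_k(a))$, whenever $\varphi_k(a)<b\le1/2$. Applying this to the points of the first and third type, we get
\begin{equation}\label{eq:below}
\liminf_{k\to\infty}2^k\varphi_k(2^{-j})\ge\omega(2^{-j})\quad(j\ge2),\qquad\liminf_{k\to\infty}2^k\varphi_k(1/2)\ge16.
\end{equation}
Fix $k_0\ge10$ such that $\varphi_k(1/2)>2^{3-k}$ for all $k\ge k_0$.

\medskip
\textit{Step 2} (Contacts stay away from the corner). Call $(a,b)\in L_k\cap X_k$ a \emph{$k$-contact} if $a<1/2$ and $b\le2^{-k}\omega(a)$. Suppose that for some $k\ge k_0$ there is a $k$-contact with $a>0$. We show that there is $a_*>0$ such that, for every later $k$, some $k$-contact has abscissa at least $a_*$.

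Let $k>k_0$ and let $(a,b)$ be a $(k-1)$-contact with $a>0$. If it is also a $k$-contact, we keep it. Otherwise it belongs to $Y_{k-1}$. Put $s=2^{3-k}$ and apply \eqref{eq:push} in the direction of $(s,-1)$. We obtain $(a',b')\in L_k\cap X_k$ with
\[
a'-\frac{b'}s\ \ge\ a-\frac{b+2\varepsilon_k}{s}\ \ge\
\begin{cases}0.7\,a&\text{if $(a,b)$ is of the first type},\\ (1-2^{-k})\,a&\text{if $(a,b)$ is of the second type}.\end{cases}
\]
In the first case we used $b\le sa/4$ and $a\ge2^{1-k}$. In the second we used $b=10\varepsilon_k$ and $a\ge1/k$.

In particular $b'<sa'$. Since $b,b'\le s<\varphi_k(1/2)$, convexity of $L_k$ forces $a'<1/2$. A point of $X_k$ with these two properties lies on the bottom side or is an atom of the first or second type along that side. So $(a',b')$ is a $k$-contact.

Iterating, we obtain a sequence of contacts. Since $\prod_{k>10}(1-2^{-k})>0.9$, the abscissa is multiplied by more than $0.63$ between two successive visits to points of the first type. Those points have abscissae of the form $2^{-j}$, so their abscissae never decrease. Hence the abscissae of the whole sequence have a positive lower bound $a_*$.

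Now choose $\alpha=2^{-j}\le a_*/2$. Let $k$ be large, and let $a''\ge a_*$ be the abscissa of a $k$-contact. If there were also a $k$-contact with abscissa $a\le\alpha/2$, then convexity would give
\[
2^k\varphi_k(\alpha)\le\omega(\alpha)-(\alpha-a)(a''-\alpha)\le\omega(\alpha)-\alpha^2/2,
\]
contrary to \eqref{eq:below}. So for large $k$ every $k$-contact has abscissa greater than $\alpha/2$.

It follows that no sequence of $k$-contacts different from $o$, with $k\to\infty$, converges to $o$. The same is true for the contacts along the left side, which are defined by exchanging the coordinates.

\medskip
\textit{Conclusion}. The sets $L_k$ exhaust $\Omega$. So \eqref{eq:push} with $\xi=-(1,1)/\sqrt2$ gives points $y_k\in L_k\cap X_k$ with $y_k\to o$. For large $k$, the point $y_k$ is a $k$-contact along the bottom or the left side. By Step 2, $y_k=o$ for large $k$, and hence $w(o)<+\infty$. The same argument applies at the other three corners. Thus $w$ is bounded and $L_k=\Ob$ for large $k$, which contradicts \eqref{eq:below}.
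\end{proof}

\begin{remark}
Theorem \ref{thm:square} shows that further obstructions can appear when $\partial D$ contains arcs of great circles. We do not characterize the admissible measures for such domains. This includes the open hemisphere, which corresponds to entire solutions of the Monge--Amp\`ere equation \cite{CW96,JW}.
\end{remark}

\end{document}
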